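\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}{Observation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ty}[1]{\textup{\textsf{#1}}}
\newcommand{\eps}{\varepsilon}

\title{Complete rotational surfaces of prescribed linear Weingarten curvature, for an arbitrary prescribed function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $a,b\neq0$ and any $\phi\in C^1([-1,1])$, we classify by their ends the complete surfaces of revolution with vertical axis that satisfy $2aH+bK=\phi(\langle N,e_3\rangle)$. The function $\phi$ need not be even, it may vanish, and the equation may change type. Each end of the profile curve has one of seven behaviors, and exactly $25$ of the $28$ pairs of behaviors occur. Among non-periodic surfaces, exactly $17$ pairs occur for elliptic equations and exactly $2$ for hyperbolic ones. For equations of mixed type we find the sharp threshold at which a single positive, even $\phi$ can admit infinite-dimensional families of properly embedded examples.
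\end{abstract}

\section{Introduction}
This paper deals with oriented surfaces in $\R^3$ whose mean curvature $H$, Gauss curvature $K$ and Gauss map $N$ are related by
\begin{equation}\label{eq:main}
2aH+bK=\phi(\nu),\qquad \nu=\langle N,e_3\rangle,
\end{equation}
where $a,b\in\R$ and $\phi\in C^1([-1,1])$. Following Bueno and Ortiz \cite{BO}, we write $\Phi(N)=\phi(\nu)$ and call them \emph{$\Phi$-surfaces}. Their rotational examples are known in several situations.
\begin{itemize}
\item Constant $\phi$ gives linear Weingarten surfaces. See \cite{RS,ST} for elliptic relations, \cite{Lo1} for hyperbolic ones and \cite{BL} for parabolic ones. General elliptic Weingarten relations are treated in \cite{FM}.
\item For $b=0$, Bueno, G\'alvez and Mira \cite{BGM} proved a Delaunay-type theorem when $\phi$ is positive and even. For other functions they constructed bowls, catenoids and surfaces that oscillate towards a cylinder. Affine functions $\phi$ are studied in \cite{Lo2}.
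\item For $a=0$, see \cite{BO2,AL}.
\end{itemize}
From now on $ab\neq0$. The closest earlier work is \cite{BO}, which classifies rotational $\Phi$-surfaces under three hypotheses: $\phi$ is even, $\phi$ has no zeros, and the discriminant $a^2+b\phi$ has no zeros. The complete examples are then spheres, cylinders, unduloids and nodoids. A classification without hypotheses on the prescribed function is regarded there as out of reach.

Our first aim is to remove all three hypotheses for complete surfaces. We prove in Thm.~\ref{th:general} that an end of the profile curve closes up at the axis, converges to a cylinder, is asymptotically periodic in one of two ways, oscillates with unbounded amplitude, is a graph going to infinity, or returns forever to parallels where the differential equation is singular. Three pairs of these behaviors are impossible, and all the other $25$ occur.

Our second aim is to understand those singular parallels, which we call junctions. They exist only if the discriminant vanishes somewhere. Under an explicit condition on $\phi'$, only finitely many complete surfaces have a junction. This condition is sharp: when it fails, a smooth, positive, even $\phi$ can admit embedded surfaces whose necks and bulges are all chosen independently, and embedded spheres with any number of bulges. So, in general, no list of finite-parameter families can replace the classification by ends.

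The paper is organized as follows. In Section \ref{sec2} we study the phase plane used in \cite{BGM,BO}. The reflection symmetry on which those papers rely is replaced by a monotone return map, in the spirit of Poincar\'e--Bendixson theory. In Section \ref{sec3} we state the classification and prove that it is exhaustive. In Section \ref{sec4} we give the exact lists for elliptic and hyperbolic equations (Thm.~\ref{th:eh}). In Section \ref{sec5} we study junctions (Thms.~\ref{th:finite} and \ref{th:wild}) and construct the remaining examples.

\section{The differential system of a rotational $\Phi$-surface}\label{sec2}

\subsection{Normalization and type of the equation}
Apply the homothety of ratio $-a/b$, keeping the unit normal at corresponding points, and rename $-b\phi/a^2$ as $\phi$. Eqn.~\eqref{eq:main} becomes
\begin{equation}\label{eq:norm}
2H-K=\phi(\nu),\qquad\text{that is,}\qquad (1-\kappa_1)(1-\kappa_2)=1-\phi(\nu).
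\end{equation}
\emph{All statements below refer to this normalization.} The equation is \emph{elliptic} if $\phi<1$ and \emph{hyperbolic} if $\phi>1$. We call it \emph{mixed} if $\phi$ takes the value $1$. Thus \cite{BO} covers the even functions that omit the values $0$ and $1$.

Surfaces are connected, immersed and of class $C^2$, and rotational means rotational about the $z$-axis. The profile curve $(x(s),z(s))$, with $x>0$ and $s\in(s_-,s_+)$, satisfies $x'=\cos\theta$, $z'=\sin\theta$. We put
$$
\nu=\cos\theta,\qquad u=\sin\theta,\qquad w=x-u,\qquad c=\phi(0).
$$
The surface is complete when each of $s_\pm$ is infinite or is a \emph{pole}, that is, a regular point of the surface on the axis. Closed profile curves are parametrized on $\R$. Since $\kappa_1=\theta'$ and $\kappa_2=u/x$, Eqn.~\eqref{eq:norm} reads
\begin{equation}\label{eq:sys}
x'=\nu,\qquad w\,\theta'=x\phi(\nu)-u .
\end{equation}
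As $w'=\nu(1-\theta')$, we obtain
\begin{equation}\label{eq:w}
w(1-\theta')=(1-\phi(\nu))\,x,\qquad (w^2)'=(1-\phi(\nu))\,(x^2)' .
\end{equation}
The second identity is a rewriting of the divergence form used in \cite{BL,BO}. Where $\nu\neq0$ we often regard $u$ as a function of $x$; then $du/dx=\theta'$.

A \emph{junction} is a value of $s$ with $w(s)=0$, i.e. a parallel with $\kappa_2=1$. At a junction $\phi(\nu)=1$, so elliptic and hyperbolic equations have none.

\subsection{The phase plane}\label{sec22}
The curve $\mathcal S=\{w=0\}\subset\{x\le1\}$ divides $(0,\infty)\times\R/2\pi\mathbb Z$ into $\Theta^+=\{w>0\}$ and $\Theta^-=\{w<0\}$. On each of them \eqref{eq:sys} is a $C^1$ autonomous system, whose maximal solutions we call \emph{orbits}. We use the following properties.
\begin{enumerate}
\item[(1)] If $(x(s),\theta(s))$ is a solution, then $(x(-s),\pi-\theta(-s))$ is a solution for $\phi(-y)$. This is reflection in a horizontal plane. If $\phi$ is even, an orbit is symmetric about each of its points with $\nu=0$.

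\item[(2)] While $x$ is bounded, $x$ and $w^2$ are Lipschitz in $s$ by \eqref{eq:w}. So $u$, and therefore $\theta$, is uniformly continuous. In particular, an orbit that ends in finite time converges to a point with $xw=0$.

\item[(3)] There is a constant solution only if $c\neq0$. With $\sigma=\operatorname{sign}c$, it is $e_0=(1/|c|,\sigma\pi/2)$, a cylinder. It lies in $\Theta^+$, $\mathcal S$ or $\Theta^-$ according as $c<1$, $c=1$ or $c>1$. For $c\ne1$ the linearization has determinant $|c|/w(e_0)$ and trace $-\phi'(0)/(c\,w(e_0))$. So $e_0$ is a saddle if $c>1$. If $c<1$ and $\phi'(0)\neq0$, it is a sink or a source. If $c<1$ and $\phi'(0)=0$, the linearization is a center, and an orbit starting at a small distance $d$ from $e_0$ makes a full turn around it, in both time directions, within distance $O(d)$.

\item[(4)] At a vertical tangent ($\nu=0$) we have $wx''=1-cux$. On a non-constant orbit this point is thus a non-degenerate maximum of $x$ (a \emph{bulge}) or minimum (a \emph{neck}). In $\Theta^-$ we have $u=1$ there, with $cx<1$ at bulges and $cx>1$ at necks. A bulge is wider than an adjacent neck, so an orbit in $\Theta^-$ has at most one vertical tangent. In $\Theta^+$, bulges require $c\neq0$, and they are the points with $u=\sigma$, $x>1/|c|$. A neck in $\Theta^+$ is then called a \emph{waist} if $u=\sigma$ (so $x<1/|c|$), and a \emph{loop} if $u=-\sigma$. There are no waists if $c\geq1$.

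\item[(5)] If an orbit in $\Theta^+$ has $\nu(s_1)>\nu(s_2)$ with $s_1<s_2$, then $\phi$ has no zeros in $[\nu(s_2),\nu(s_1)]$. Indeed, $w\nu'=u^2$ wherever $\phi(\nu)=0$, and if $\phi(\pm1)=0$ then $\{\nu=\pm1\}$ is an orbit, a horizontal plane.

\item[(6)] Between a waist and an adjacent bulge, $u\neq0$. Indeed, at all zeros of $u$ the derivative $u'=\nu\phi(\nu)$ would have the same non-zero value, while $u=\sigma$ at both extremes.

\item[(7)] If two consecutive bulges are separated by a loop, then $\phi$ has no zeros and $\sigma\theta'>0$ between them. The first assertion follows from (5), since $\nu$ takes the values $0,-1,0,1,0$ in this order. For the second, differentiation of \eqref{eq:sys} gives
\begin{equation}\label{eq:infl}
w\,\theta''=\nu\,\phi(\nu)\qquad\text{wherever }\theta'=0 .
\end{equation}
We have $\sigma\theta'>0$ at the loop, and \eqref{eq:infl} excludes a first zero of $\theta'$ after it and a last zero before it.

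\item[(8)] If $\phi$ has no zeros, then $dx/d\theta=\nu w/(x\phi(\nu)-u)\to\nu/\phi(\nu)$ uniformly as $x\to\infty$. So a bulge of large radius $R$ is followed by a loop of radius $R-O(1)$, and then by a bulge of radius $R+\Lambda+o(1)$, where
$$
\Lambda=\int_0^{2\pi}\frac{\cos\theta}{|\phi(\cos\theta)|}\,d\theta .
$$
\end{enumerate}

An \emph{arc} is a maximal piece of an orbit with $\nu\neq0$. It is \emph{outgoing} if $\nu>0$ and \emph{incoming} if $\nu<0$. Distinct arcs with the same direction are disjoint graphs $u=u(x)$, and they cannot share a neck or a bulge.

\begin{lem}\label{lem:mono}
If an arc is defined for all large $s$, then either it converges to $e_0$, or $x\to\infty$ and $\nu$ converges to a zero of $\phi$.
\end{lem}
\begin{proof}
Suppose that the monotone function $x$ is bounded. By \eqref{eq:w}, $w^2$ has bounded variation, so $u$ and $\nu$ converge, and necessarily $\nu\to0$. Along a sequence with $\theta'\to0$, \eqref{eq:sys} gives $c\lim x=\lim u=\pm1$. So the limit is $e_0$.

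If $x\to\infty$, we may take $|\theta|<\pi/2$. For each $\theta_1\neq0$ in this range, $x\phi(\cos\theta_1)-\sin\theta_1$ has a fixed strict sign for large $x$. So the level $\theta_1$ is eventually crossed in only one direction, and $\theta$ converges. Then $\theta'\to\phi(\lim\nu)$, which must vanish.
\end{proof}

\subsection{The return map}
Consider an arc in $\Theta^+$ over an interval $\ell<x<R$, with a bulge at $x=R$ and a neck or a pole at $x=\ell$. We set $\rho=\ell$ for a waist, $\rho=-\ell$ for a loop and $\rho=0$ for a pole, and we write $v=\sigma u$.

\begin{lem}\label{lem:order}
Take two such arcs with the same direction, not both with a pole. If $R_1<R_2$, then $v_2<v_1$ on their common domain, and $\rho_2<\rho_1$.
\end{lem}
\begin{proof}
The graphs are disjoint and $v_1(R_1)=1$, so $v_2<v_1$. Suppose that $\rho_2>0$. Then $\ell_2<1/|c|<R_1$, and $v_2(\ell_2)=1$ forces $\ell_1>\ell_2$. Also $v_1(\ell_1)\ge v_2(\ell_1)>-1$, so $\rho_1=\ell_1>\rho_2$. Suppose next that $\rho_1<0$. Then $\rho_2\le0$ by the previous case, and $v_1(\ell_1)=-1$ forces $\ell_2>\ell_1$, so $\rho_2<\rho_1$. In the remaining case $\rho_2\le0\le\rho_1$, and they are not both zero.
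\end{proof}

Let $T(R)$ be the radius of the bulge that follows the bulge of radius $R$ on its orbit in $\Theta^+$, when there is one. By transversality, $T$ is continuous on an open set. Lemma \ref{lem:order}, applied to incoming and then to outgoing arcs, shows that \emph{$T$ is strictly increasing on its whole domain}. Hence the radii of the bulges of a non-closed orbit are strictly monotone.

\begin{lem}\label{lem:e0}
Let $0\neq c<1$. A half-orbit that accumulates at $e_0$ converges to $e_0$, and no non-constant orbit does so at both ends.
\end{lem}
\begin{proof}
This is clear for a sink or a source. If $\phi'(0)=0$, then by (3) the half-orbit has bulges with radii arbitrarily close to $1/|c|$. By monotonicity all its radii tend to $1/|c|$, which can happen in only one time direction. Convergence follows from (3) again.
\end{proof}

\subsection{Solutions that meet the axis}
At a pole, $\kappa_1=\kappa_2=\kappa$ and $(1-\kappa)^2=1-\phi(\pm1)$. So hyperbolic equations have no poles. The existence of a radial solution in the elliptic case is due to \cite{BL}. We need their exact number.

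\begin{lem}\label{lem:caps}
If $\phi(1)<1$, each of $\Theta^\pm$ contains exactly one orbit $\gamma^\pm$ issuing from $(0,0)$. It has a pole there, with $\kappa=1\mp\sqrt{1-\phi(1)}$.
\end{lem}
\begin{proof}
By \eqref{eq:w}, outgoing arcs are integral curves of the $C^1$ vector field
\begin{equation}\label{eq:field}
\dot x=w,\qquad\dot w=x\,D(x-w),\qquad D(u)=1-\phi\big(\sqrt{1-u^2}\big).
\end{equation}
The origin is a saddle with eigenlines $w=\pm\sqrt{D(0)}\,x$. Its two invariant manifolds are $C^1$ graphs $w(x)$. On them $u=x-w(x)$ is $C^1$ with $u(0)=0$, which gives a $C^2$ radial graph.
\end{proof}

\section{The general case}\label{sec3}
We call $s\to s_-$ and $s\to s_+$ the two \emph{ends} of the profile curve, so that poles count as ends. An end with bulges at $s_1,s_2,\dots$ is \emph{asymptotically periodic} if $s_{n+1}-s_n\to\tau\neq0$ and $(x,\theta)(s_n+\cdot)$ converges locally uniformly to a non-constant $\tau$-periodic map. The limit describes a $C^1$ curve, which solves \eqref{eq:sys} wherever $xw\neq0$.

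\begin{defi}
An end is of type
\begin{itemize}
\item[\ty P] (pole) if it closes up at a pole;
\item[\ty C] (cylindrical) if it has infinite length and $(x,\theta)\to e_0$;
\item[\ty G] (graphical) if it generates a graph over the exterior of a disk, and $\nu$ tends to a zero of $\phi$;
\item[\ty J] (jointed) if it has junctions for arbitrarily large $|s|$ and is not of type \ty C.
\end{itemize}
An end with no junctions for large $|s|$ and with infinitely many bulges is of type
\begin{itemize}
\item[\ty U] (unduloidal) if it is asymptotically periodic and the height $z$ is eventually strictly monotone;
\item[\ty N] (nodoidal) if it is asymptotically periodic and $\theta$ is eventually strictly monotone;
\item[\ty E] (expanding) if the radii of its bulges eventually increase, and tend to infinity.
\end{itemize}
The \emph{type} of a complete surface is the unordered pair of the types of its ends. The surface is \emph{periodic} if $(x,\theta \bmod 2\pi)$ is periodic or constant.
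\end{defi}

The table lists the types of non-periodic surfaces that occur as $\phi$ ranges over each class.
\begin{center}
\begin{tabular}{|l|p{8.6cm}|c|}
\hline
\textbf{Equation} & \textbf{Types} & \textbf{Number}\\ \hline
Hyperbolic & \ty{NN}, \ty{NE} & 2\\ \hline
Elliptic & \ty{PP}, \ty{PC}, \ty{PU}, \ty{PN}, \ty{PE}, \ty{PG}, \ty{CU}, \ty{CN}, \ty{CE}, \ty{CG}, \ty{UU}, \ty{UN}, \ty{UE}, \ty{UG}, \ty{NN}, \ty{NE}, \ty{GG} & 17\\ \hline
Arbitrary & the above, and \ty{CC}, \ty{JP}, \ty{JC}, \ty{JU}, \ty{JN}, \ty{JE}, \ty{JG}, \ty{JJ} & 25\\ \hline
\end{tabular}
\end{center}

\begin{teo}\label{th:general}
Let $\phi\in C^1([-1,1])$ be arbitrary and let $\Sigma$ be a complete rotational $\Phi$-surface.
\begin{enumerate}
\item Each end has exactly one of the types \ty P, \ty C, \ty U, \ty N, \ty E, \ty G, \ty J.
\item $\Sigma$ is not of type \ty{NG}, \ty{EE} or \ty{EG}.
\item If $\Sigma$ has no junctions and is of type \ty{PP}, it is a strictly convex sphere.
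\item If $\Sigma$ has no junctions and is periodic, it is the cylinder, a properly embedded unduloid ($z'\neq0$), a nodoid ($\theta'\neq0$ and non-zero vertical period), or an embedded torus with strictly convex profile. For a torus, $\phi-1$ changes sign or vanishes identically.
\end{enumerate}
Conversely, each of the other $25$ pairs is the type of a complete, non-periodic rotational $\Phi$-surface for some $\phi\in C^\infty([-1,1])$.
\end{teo}

\begin{proof}
The converse is proved in Sections \ref{sec4} and \ref{sec5}.

\emph{Item 1.} The types are mutually exclusive. By (1) it suffices to treat an end with $s_+=\infty$ that eventually has no junctions and is not of type \ty C. If it has finitely many vertical tangents, it is of type \ty G by Lemma \ref{lem:mono}. Otherwise, by (4), it lies in $\Theta^+$ and has bulges at times $s_n\to\infty$, with monotone radii $R_n\to R_\infty$. If $R_\infty=\infty$, the type is \ty E.

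Assume $R_\infty<\infty$. By Lemma \ref{lem:order}, the values $\rho_n$ of the necks are monotone, so they converge, and the necks are eventually all waists or all loops. By (6) and (7), it only remains to prove that the end is asymptotically periodic. The orbit may approach $\mathcal S$ or the axis, so we argue directly.

\begin{claim}
There are $\eps,\delta>0$ such that every arc far enough along the end, with domain $(\ell,R)$, satisfies
\begin{equation}\label{eq:est}
\max|\nu|\ge\eps,\qquad \nu^2\geq\delta\operatorname{dist}(x,\{\ell,1,R\}).
\end{equation}
\end{claim}
\begin{proof}[Proof of the Claim]
Suppose first that the end does not accumulate at $e_0$. Then $x\phi(\nu)-u$ has no zeros with $\nu=0$ on its compact closure. Since $w$ is bounded and $w\nu'=-u(x\phi(\nu)-u)$, there are $\eps,\delta>0$ with $|\nu'|\geq\delta$ wherever $|\nu|\le\eps$. So each maximal time interval with $|\nu|\le\eps$ is a monotone passage of $\nu$ through $0$, and on it $|d(\nu^2)/dx|=2|\nu'|\geq2\delta$. As $x$ is bounded, \eqref{eq:est} follows after decreasing $\delta$.

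Suppose now that the end accumulates at $e_0$. By (3) and Lemma \ref{lem:e0}, $c=1$. So all necks are loops, and $\phi>0$, $\theta'>0$ by (7). If $R_\infty>1$, the flow would cross $\theta=\pi/2$ transversally at the regular point $(R_\infty,\pi/2)$, and the monotonicity of $\theta$ would keep the orbit away from $e_0$. Hence $R_\infty=1$. Each turn takes every value of $\theta$ and satisfies $x\phi(\nu)>u$, so in the limit $\phi(\cos\theta)\geq\sin\theta$ for all $\theta$.

Every arc attains $|\nu|=1$. Where $u\le1/2$ we are away from $e_0$, and the previous argument applies. Consider a point with $u>1/2$, and note that $\nu^2\geq1-u$. If $x\le1$, then $w>0$ gives $1-u>1-x$. If $x>1$ and $1-u\geq x-1$, we are also done. Finally, if $1-u<x-1$, this inequality persists up to $x=R$, because $u$ increases with $x$. On that part of the arc $w\le2(x-1)$, so
$$
\frac{du}{dx}=\frac{x\phi(\nu)-u}{w}\geq\frac{u(x-1)}{w}\geq\frac14 .
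$$
Thus $1-u\geq(R-x)/4$.
\end{proof}

By \eqref{eq:est} and the uniform continuity of $\nu$, the limit interval $(\lim|\rho_n|,R_\infty)$ is non-empty. On it, the incoming graphs $u_n(x)$ converge monotonically by Lemma \ref{lem:order}, and so do the outgoing ones. By \eqref{eq:est}, the functions $1/|\nu|=(1-u_n^2)^{-1/2}$ are uniformly integrable. So the lengths of the arcs converge to finite positive limits, and $s_{n+1}-s_n\to\tau\in(0,\infty)$. Moreover, on each of the two arcs $s-s_n$ converges to a continuous, strictly monotone function of $x$. Together with (2), this shows that $(x,u,\nu)(s_n+s)$ converges for a dense set of $s\in[0,\tau]$, hence uniformly on $[0,\tau]$. Shifting $n$ gives locally uniform convergence on $\R$ to a non-constant $\tau$-periodic map.

\emph{Item 2.} An end of type \ty G requires a zero of $\phi$, while one of type \ty N forbids it by (7).

Suppose that the forward end is of type \ty E, with radii $R_n$. If $R\in[R_n,R_{n+1})$ is in the domain of $T$, then $T(R)\geq R_{n+1}>R$. A backward end of type \ty E would give arbitrarily large $R$ with $T(R)<R$. So \ty{EE} is impossible.

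If the backward end were of type \ty G, the necks of the forward end would be waists, by (7). By (6), the piece of orbit between $R_n$ and $R_{n+1}$ lies in the half-strip
$$
\{0<\sigma\theta<\pi,\ x>\max(\sigma,0)\}\subset\Theta^+ .
$$
Together with the transversal segment $[R_n,R_{n+1}]\times\{\sigma\pi/2\}$, it bounds a compact disk there. This disk is invariant in one time direction, which is the negative one because the forward orbit is unbounded. So the backward end is bounded, a contradiction.

\emph{Item 3.} Suppose that the orbit lies in $\Theta^-$. It has a single bulge, where $\theta'>0$. At a zero of $\theta'$ we would have $\phi(\nu)=u/x>0$, so $\nu\theta''<0$ by \eqref{eq:infl}. This excludes a last zero before the bulge and a first zero after it. Hence $\kappa_1>0$, and $\kappa_2\ge1$.

Suppose that it lies in $\Theta^+$ and has $n\geq2$ bulges. By (1) we may assume $R_1<\dots<R_n$. By Lemma \ref{lem:order} for the outgoing arcs to $R_1$ and $R_2$, the first neck has $\rho<0$. By the same lemma for the incoming arcs from $R_1$ and $R_n$, it has $\rho>0$. So there is only one bulge. Since $\nu$ goes from $1$ to $-1$, $\phi$ has no zeros in $(-1,1)$. It has none at $\pm1$ either, for otherwise Lemma \ref{lem:caps} would make $\Sigma$ a plane. At the poles $\theta'=1-\sqrt{1-\phi(\pm1)}$ has sign $\sigma$, and \eqref{eq:infl} propagates this sign along both arcs, as in (7). It also holds at the bulge. Thus $\theta$ runs from $0$ to $\sigma\pi$ with $\sigma\theta'>0$, and $\Sigma$ is strictly convex.

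\emph{Item 4.} A non-constant closed orbit lies in $\Theta^+$ and has one bulge and one neck per period. If the neck is a waist, $z'\neq0$ by (6). If it is a loop, then $\phi$ has no zeros, $\theta'\neq0$, and $\theta$ changes by $\pm2\pi$ in each period. By \eqref{eq:sys},
$$
-\frac{\nu'}{\phi(\nu)}=u-\frac{(1-\phi(\nu))\,u^2}{\phi(\nu)\,w}.
$$
So the vertical period is
\begin{equation}\label{eq:period}
\oint u\,ds=\oint\frac{(1-\phi(\nu))\,u^2}{\phi(\nu)\,w}\,ds .
\end{equation}
If it vanishes, the profile is a closed strictly convex curve. As $\nu$ covers $[-1,1]$, $\phi-1$ then changes sign or vanishes identically.
\end{proof}

\begin{obs}
The proof of Item 1 applies to any end of infinite length of a non-complete surface. By (2), an inextendible end of finite length tends to the axis or to a circle where $\kappa_2=1$. We do not extend here the finer description of non-complete surfaces given in \cite{BO}. Nor do we claim a closed formula that decides which types occur for a given $\phi$: this depends on the map $T$, which is not explicit.
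\end{obs}

\section{The elliptic and hyperbolic cases}\label{sec4}

\begin{teo}\label{th:eh}
Let $\phi\in C^1([-1,1])$ and let $\Sigma$ be a complete rotational $\Phi$-surface.
\begin{enumerate}
\item If $\phi<1$, then $\Sigma$ is the cylinder, an unduloid, a nodoid, or a non-periodic surface of one of the $17$ elliptic types in the table.
\item If $\phi>1$, then $\Sigma$ is the cylinder, a nodoid, or a non-periodic surface of type \ty{NN} or \ty{NE}.
\end{enumerate}
In each case every possibility occurs for some smooth $\phi$. Type \ty{GG} occurs if and only if $\phi$ has a zero in $[-1,0]$ and a zero in $[0,1]$.
\end{teo}

\begin{proof}
There are no junctions, so Item 1 follows from Thm.~\ref{th:general} and Lemma \ref{lem:e0}. If $\phi>1$, there are no poles, waists or zeros of $\phi$, and $e_0\in\Theta^-$. So ends in $\Theta^+$ are of type \ty N or \ty E, and ends in $\Theta^-$ are of type \ty C. A non-constant orbit of type \ty{CC} in $\Theta^-$ would have a bulge with $cx>1$ or a neck with $cx<1$, contrary to (4). This proves Item 2.

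Constant functions provide the periodic examples and type \ty{PP}. For the others we use
$$
F=w^2-(1-c)x^2=cx^2-2ux+u^2 .
$$
It satisfies
\begin{equation}\label{eq:F}
F'=(c-\phi(\nu))\,(x^2)',\qquad F=Q(ux)\ \text{ at vertical tangents},\quad Q(t)=ct^2-2t+1 .
\end{equation}
For $c>0$, the function $Q$ is increasing on $(1/c,\infty)$.

\medskip\noindent\textbf{Type \ty{GG}.}
The condition is necessary, since $\nu<0$ on a backward graphical end and $\nu>0$ on a forward one. Conversely, take a neck with $x>1$, which we choose to be a loop if $c\neq0$. Its outgoing arc stays in $\{x>1\}\subset\Theta^+$. To reach a bulge or tend to $e_0$, we would need $c\neq0$, and $\nu$ would have to descend from $1$ towards $0$, contrary to (5). So this end is of type \ty G, and likewise the other one.

\medskip\noindent\textbf{Types \ty{NN} and \ty{NE}.}
Fix $c>0$, $c\neq1$, and let $\phi=c+\eps\psi$ with $\psi\in C_c^\infty(0,1)$. For $\eps=0$, the orbit through a large bulge $R$ is $cx=u+\sqrt{(1-c)u^2+cQ(R)}$. Put $g_R(u)=u\sqrt{(1-c)u^2+cQ(R)}$ and $\tilde\psi(u)=\psi(\sqrt{1-u^2})$. By \eqref{eq:F} and (8),
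$$
Q(T(R))-Q(R)=-\frac{4\eps}{c^2}\int_0^1\tilde\psi\,g_R'\,du+o(\eps),\qquad
\Lambda=-\frac{2\eps}{c^2}\int_0^1\tilde\psi\,du+o(\eps).
$$
Fix large $R_1<R_2<R_3$. The functions $u,g_{R_1},g_{R_2},g_{R_3}$ vanish at $0$ and are linearly independent, since the last three have distinct branch points. So the four integrals can be prescribed freely. For a suitable $\psi$ and small $\eps>0$, the map $T$ is defined on $[R_1,\infty)$, $T(R)-R$ has signs $+,-,+$ at $R_1,R_2,R_3$, and $\Lambda\neq0$. Then $R_2$ lies between two fixed points of $T$, and its orbit is of type \ty{NN}. By (8) there is a largest fixed point, and the orbits beyond it are of type \ty{NE}.

\medskip\noindent\textbf{A common setting for the other thirteen types.}
Let $\phi$ be smooth, with $0\le\phi<1$ and $\phi=3/4$ on $[-1,0]$. Then $e_0=(4/3,\pi/2)$ and
\begin{equation}\label{eq:F34}
F=\tfrac34\big(x-\tfrac43u\big)^2-\tfrac13u^2 .
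\end{equation}
The incoming arc from the bulge $R$ is $u=x-\sqrt{Q(R)+x^2/4}$. It ends at a waist of radius $8/3-R$ if $R<5/3$, at a pole if $R=2$, and at a loop if $R>8/3$. On an outgoing arc in $\Theta^+$, $w$ increases, and no arc tends to $e_0$ because $\phi'(0)=0$. So such an arc reaches a bulge or is an end of type \ty G. Assume also that
\begin{equation}\label{eq:dip}
0<\phi\le\tfrac34\ \text{ on }[0,\tfrac14),\qquad\phi(\tfrac14)\le\tfrac14 .
\end{equation}
An outgoing arc that attains $\nu>1/4$ can reach a bulge only by crossing $\theta=\arccos\frac14$ with $\theta'\geq0$. By \eqref{eq:sys}, this needs $x\geq\sqrt{15}>3$.

As $Q(1)=-1/4$, we can fix $r_1\in(1,4/3)$ with $Q(r_1)>-0.3$. The outgoing arc from the waist $r_1$ attains $\nu>1/4$. Otherwise $F$ would be non-decreasing on it, whereas \eqref{eq:F34} would give $F<-0.3$ at $x=4/3$. So this arc extends beyond $x=3$. The outgoing arc that ends at a bulge $R\le3$ lies above it, and therefore starts at a waist in $(r_1,4/3)$. That waist is preceded by a bulge of radius less than $5/3$.

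By iteration, the orbits $\gamma_2,\gamma_3$ through the bulges $R=2,3$ exist for all negative times and have increasing radii. Their backward ends are of type \ty C or \ty U, and we can choose which.
\begin{itemize}
\item If $\phi=3/4$ near $0$, then $e_0$ is surrounded by closed orbits, and the type is \ty U.
\item If $\phi<3/4$ on $(0,1/4]$, the type is \ty C. Indeed, a periodic limit would be a closed orbit in $\{r_1\le x\le5/3\}$. It would have $\nu\le1/4$, so $F$ would strictly increase over a period.
\end{itemize}

\noindent\textbf{Types \ty{PC}, \ty{PU}, and $\{\ty P,\ty C,\ty U\}\times\{\ty N,\ty E,\ty G\}$.}
The orbit $\gamma_2$ ends at a pole, which gives \ty{PC} and \ty{PU}. The orbit $\gamma_3$ continues through a loop. So both $\gamma_3$ and the orbit $\gamma^+$ of Lemma \ref{lem:caps} have an outgoing arc that attains $\nu>1/4$. If $\phi(1/4)=0$, their forward ends are of type \ty G by (5).

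If $\phi>0$, then $T$ maps $[3,\infty)$ into itself, and both orbits go through loops forever. If moreover $\phi\le3/4$, then $T(R)>R$ on $[3,\infty)$ by \eqref{eq:F}, and the forward ends are of type \ty E. If instead $\Lambda<0$, the radii are bounded by (8), and the type is \ty N. To get $\Lambda<0$, take $\phi\geq1/4$, close to $3/4$ on most of $[0,1/4]$ and close to $1$ on most of $[1/4,1]$. These three choices are compatible with both choices of the backward end.

\medskip\noindent\textbf{Types \ty{CU} and \ty{UU}.}
Start with a positive $\phi$ that satisfies \eqref{eq:dip} and equals $3/4$ on $[-1,1/8]$. Then $T$ is defined on $(4/3,5/3)$, and $T(R_*)>3$ for $R_*=8/3-r_1$. Add to $\phi$ a small smooth non-negative function that is positive exactly on $(y_0,1/8)$, where $y_0=0$ or $y_0=1/16$. Still $T(R_*)>R_*$, and the arc from $r_1$ still attains $\nu>1/4$.

The maximum of $\nu$ between the bulges $R$ and $T(R)$ is continuous in $R$ and tends to $0$ as $R\to4/3$. Choose $R<R_*$ for which it lies in $(y_0,1/8)$. By \eqref{eq:F}, $T(R)<R$. So $T$ has a fixed point in $(R,R_*)$, and the orbit through $R$ has a backward end of type \ty U. Forwards its radii decrease, and $\nu<1/8$ by Lemma \ref{lem:order}. As above, the forward end is of type \ty C if $y_0=0$, and of type \ty U if $y_0=1/16$.
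\end{proof}

For even functions the elliptic list becomes explicit for each $\phi$.

\begin{cor}\label{cor:even}
Let $\phi<1$ be even. Up to vertical translations and reflections in horizontal planes, the complete rotational $\Phi$-surfaces are:
\begin{enumerate}
\item one strictly convex sphere with $\kappa_1,\kappa_2>1$, which always exists;
\item the cylinder and a family of unduloids, if and only if $\phi(0)\neq0$;
\item a second strictly convex sphere and a family of nodoids, if and only if $\phi$ has no zeros;
\item one entire graph and a family of surfaces of type \ty{GG}, if and only if $\phi$ has a zero.
\end{enumerate}
\end{cor}
\begin{proof}
By (1), an orbit with two vertical tangents is closed. So $e_0$, if it exists, is surrounded by closed orbits, and only the cylinder has an end of type \ty C. A non-periodic surface is therefore of type \ty{PP} or \ty{GG}, with one vertical tangent, or of type \ty{PG}, with none. By \eqref{eq:w}, $|w|$ increases on the first arcs of $\gamma^\pm$. So $\gamma^-$ reaches a bulge and closes up by symmetry. The orbit $\gamma^+$ either does the same, and then $\phi$ has no zeros, or is an entire graph, and then $\phi$ has a zero. The rest follows from (7), (8) and Thm.~\ref{th:eh}.
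\end{proof}

\begin{obs}
When $\phi$ has no zeros, this recovers the complete surfaces of \cite[Thms.~3.1 and 3.2]{BO}, and shows that there are exactly two spheres. The surfaces of Item 4 are analogous to the bowls and catenoids found in \cite{BGM} for $b=0$.
\end{obs}

\section{The mixed case}\label{sec5}
If $\phi$ takes the value $1$, a regular surface may cross $\mathcal S$. For $0<|y|<1$ with $\phi(y)=1$, define
$$
k(y)=\frac{(1-y^2)\,\phi'(y)}{y}.
$$
This number decides whether the corresponding zero of \eqref{eq:field} is a saddle, a focus or a node. That trichotomy, and the passage of many solutions through a node, are well known for folded singularities of constrained systems; see \cite{GH} and the work of Takens and Beno\^{\i}t cited there.

\subsection{Finitely many surfaces with junctions}
\begin{teo}\label{th:finite}
Suppose that $\phi'\neq0$ on $\phi^{-1}(1)$, and that $k(y)>-4$ for all $y\in\phi^{-1}(1)$ with $0<|y|<1$. Let $n$ be the number of these $y$ with $k(y)>0$. Apart from the cylinder and up to vertical translations, at most $2n$ complete rotational $\Phi$-surfaces have a junction. Each of them is periodic or has at most $2n$ junctions.
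\end{teo}
\begin{proof}
At a junction $u=x>0$, so $y=\nu$ satisfies $|y|<1$. If $y=0$, then $\phi'(0)\neq0$ and \eqref{eq:w} give $|\nu|\le C|w|\le C(|x-1|+\nu^2)$ nearby. So $|x'|\le2C|x-1|$, and $x\equiv1$ near the junction. By connectedness, the surface is the cylinder.

If $y\neq0$, we may assume $y>0$ by (1). Near the junction $x_0$, $w$ is a $C^1$ function of $x$ with $w\,dw/dx=xD(x-w)$, and $x_0D'(x_0)=k:=k(y)$. Dividing by $x-x_0$, we see that the slope $\lambda$ of $w$ at $x_0$ satisfies $\lambda^2+k\lambda-k=0$. This has no real root if $-4<k<0$. If $k>0$, then $(x_0,0)$ is a saddle of \eqref{eq:field} and $\lambda\neq0$. The graph of $w$ is then its stable or its unstable manifold, according to the sign of $\lambda$.

So junctions are isolated, there are at most $2n$ germs of solutions at junctions, and any solution is determined by $(x,\theta,\theta')$ at one point. A solution that contains the same germ twice is periodic.
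\end{proof}

\subsection{Uncountably many surfaces with junctions}
Neither hypothesis of Thm.~\ref{th:finite} can be dropped, and the constant $-4$ is optimal.

\begin{teo}\label{th:wild}
\begin{enumerate}
\item Let $0<m\le1$, so that $k=-(1+m)^2/m$ is an arbitrary number $\le-4$. There is a smooth, positive, even $\phi$, with $\phi^{-1}(1)=\{\pm y_0\}$ and $k(\pm y_0)=k$, and there are non-degenerate intervals $I_1,I_2$, with the following property. Any two sequences in $I_1$ and $I_2$, indexed by $\mathbb Z$, are the radii of the successive necks and bulges of a properly embedded rotational $\Phi$-surface. For each $n\geq1$ there is also a $(2n-1)$-parameter family of embedded, non-convex rotational $\Phi$-spheres with $n$ bulges. All these surfaces are $C^2$, and $C^{j+1}$ for every integer $j<1/m$.
\item There is a smooth, positive, even $\phi$, with $\phi^{-1}(1)=\{\pm y_0\}$ and $k(\pm y_0)=0$, that admits uncountably many non-congruent complete rotational $\Phi$-surfaces of class $C^\infty$ and type \ty{JJ}.
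\end{enumerate}
\end{teo}

\begin{proof}
\emph{Item 1.} Choose $L\in(1,1+m)$ so close to $1$ that $r=(L-1)/m$ is less than $u_0/2$, where $u_0=L/(1+m)$. The function
$$
f(u)=\frac{m(1+m)u}{L-u}-m
$$
increases on $[0,1]$, with $f(0)<0$ and $f(u_0)=1$. Fix $u_1\in(0,u_0)$ with $0<f(u_1)<u_1$. Redefine $f$ on $[0,u_1]$ so that it is smooth, takes values in $(0,1)$ there, and is constant near $0$. Put $\phi(y)=f(\sqrt{1-y^2})$. Then $c>1$ and $k(y_0)=-u_0f'(u_0)=k$.

Outgoing arcs solve $du/dx=(xf(u)-u)/(x-u)$. The line $u=L-mx$ is a solution while $u_1\le u\le1$. It starts at a neck of radius $r$ and has a junction at $x=u=u_0$. Near this point write
$$
\xi=x-u_0,\qquad u=L-mx+\xi q .
$$
The equation becomes
$$
\xi\frac{dq}{d\xi}=1+m-q-\frac{(1+m)^2(m-q)\,x}{(mx-\xi q)(1+m-q)}=q\,A(\xi,q).
$$
Here $A$ is analytic for $|\xi|\le\xi_0$ and $0\le q\le m$, if $\xi_0$ is small, and
$$
A(0,q)=\frac{1/m-m+q}{1+m-q}\geq\frac1m-1+\frac q2 .
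$$
Since $q=0$ is a solution and $qA=1$ at $q=m$, the condition $0<q\le m$ is preserved as $|\xi|$ decreases. Under this condition,
$$
\frac{d\log(qe^{C|\xi|})}{d\log|\xi|}\geq\frac1m-1+\frac q2
$$
for some constant $C$. Hence $q\to0$ and $q=O(|\xi|^{1/m-1})$ as $\xi\to0$. By induction, $(\xi\,d/d\xi)^jq=O(q)$, so the $j$-th derivative of $\xi q$ is $O(q|\xi|^{1-j})$. Therefore \emph{any} such solution on $\xi<0$ joins \emph{any} such solution on $\xi>0$, or the line itself. The resulting function $u(x)$ is $C^1$, and $C^j$ for $j<1/m$, and the surface has one more derivative. We now follow these solutions away from the junction.

\emph{Left branches.} Take a neck in $\Theta^-$ of radius slightly less than $r$. Its outgoing arc stays below the line and close to it until $\xi=-\xi_0$. There $q$ is small and positive, so the arc arrives at the junction. Let $I_1$ be a compact interval of such radii.

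\emph{Right branches.} Take $q\geq0$ small at $\xi=\xi_0$. The solution follows the line and enters $\{u<u_1\}$. There $w$ increases by \eqref{eq:w}, and $u$ stays positive because $du/dx>0$ at $u=0$. It can return to $u=u_1$ only when $x\geq u_1/f(u_1)>1$. So it does not meet $\mathcal S$ again, and by Lemma \ref{lem:mono} it reaches a bulge. The radius of this bulge is a continuous injective function of $q$. Let $I_2$ be a compact interval of radii with $q>0$.

\emph{The cap.} On $\gamma^-$, while $u\le u_0$, \eqref{eq:w} shows that $|w|$ increases, $|w|<x$ and $du/dx\geq1$. So $\gamma^-$ reaches $u=u_0$ at some $x\in(u_0/2,u_0)\subset(r,u_0)$. Since $du/dx=1$ on $u=u_0$, it then stays in the triangle $u_0\le u<L-mx$, where $0<q\le m$. So it also arrives at the junction.

By (1), each branch is continued smoothly beyond its vertical tangent by its mirror image, which leads to the mirror junction. There we may choose a new branch. Along all branches $z'=u>0$, and the heights of the branches are bounded below by compactness. Bi-infinite concatenations are thus properly embedded. Finite ones, closed by two caps, are embedded spheres. They are not convex, since $\kappa_1=-m$ and $\kappa_2=1$ at the junctions.

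\medskip
\emph{Item 2.} Let $u_0=0.95$, $t=u-u_0$ and $h(t)=e^{-1/t^2}$. Put $\phi(y)=1-D(\sqrt{1-y^2})$, where $D\in C^\infty([0,1])$ equals $hh'$ near $u_0$ and satisfies
$$
D=-60\text{ on }[0,0.9],\quad D<0\text{ on }[0,u_0),\quad 0<D\le\tfrac14\text{ on }(u_0,1],\quad D=\tfrac14\text{ on }[0.96,1].
$$
With $w=h(t)p(t)$ and $x=u+w$, the equation $w\,dw=Dx\,dx$ becomes
$$
\frac{t^3}2\,\frac{dp}{dt}=\frac{x}{p-h'x}-p .
$$
For small $t$ the right side is close to $u_0/p-p$. So the intervals $[\frac12,2]$ and $[-2,-\frac12]$ are invariant as $|t|$ increases. Letting the initial time tend to $0$, we obtain a solution in each interval on each side of $t=0$. By induction $p^{(j)}=O(|t|^{-3j})$, so $w$ vanishes to infinite order at $t=0$. Thus all these solutions join in a $C^\infty$ way.

Follow the solution with $t<0$, $w>0$ as $x$ decreases. By \eqref{eq:w}, $w$ stays positive while $u\ge0$, and it is automatically positive afterwards. As long as $x\geq1/2$, the slope $du/dx=1-Dx/w$ is at least $1$ for $0.9\le u<u_0$, at least $21$ for $|u|\le0.9$, and at least $3/4$ for $u\le-0.9$. So $x$ drops by less than $0.3$ before $u=-1$, and we reach a loop.

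On the two solutions with $t>0$, $|w|$ increases with $x$, and $u$ stays above $u_0$. They cannot tend to $e_0$, by (3). By Lemma \ref{lem:mono} both reach a bulge: the \emph{inner} branch ($w<0$) with radius less than $1$, and the \emph{outer} branch ($w>0$) with radius greater than $4/3$. Reflecting as before, we realize every bi-infinite sequence of these two radii.
\end{proof}

\subsection{The eight remaining types}
\begin{proof}[End of the proof of Thm.~\ref{th:general}]
Let $\phi_0$ be the function of Item 1 of Thm.~\ref{th:wild}. Its branches and its cap give non-periodic surfaces of types \ty{JJ} and \ty{JP}.

\medskip\noindent\textbf{Types \ty{JC} and \ty{CC}.}
The point $e_0$ is a saddle, and $1/c<r$ by (4). Its outgoing unstable separatrix has no bulge, again by (4). It lies above $\gamma^-$, and below the line for $x\geq r$. So it arrives at the junction with $0<q\le m$, and we may use it in place of a cap.

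\medskip\noindent\textbf{Types \ty{JG}, \ty{JE} and \ty{JN}.}
Build a backward end of type \ty J from one left branch and one right branch with $q>0$. Let $u_2<u_1$ be the minimum of $u$ on it. At its last junction, continue with the right branch $\beta$ that has $q=0$. This branch lies below the other, so it goes below some level $u_3\in(0,u_2)$. Lower $\phi_0$ in a narrow neighborhood of $y_3=\sqrt{1-u_3^2}$ to a function $\phi$ with $\phi(y_3)=\eps\geq0$ and $\phi>\eps$ elsewhere. The backward end is unchanged. By comparison, $\beta$ still goes below $u_3$, and as before it stays in $\Theta^+$. If $\eps=0$, the forward end is of type \ty G by (5).

If $\eps>0$ is small, $\beta$ reaches a bulge of radius at least $u_3/\eps$. The next incoming arc is governed by $\phi_0$, so by (8) it ends at a large loop. The following outgoing arc must cross $u=u_3$ upwards, so its bulge again has radius at least $u_3/\eps$. Thus $T$ maps $[u_3/\eps,\infty)$ into itself. Along these turns $dx/d\theta=\nu w/(x\phi(\nu)-u)$ is at least its value for $\phi_0$, strictly so somewhere, and the large orbits of $\phi_0$ are closed. Hence $T(R)>R$, and the forward end is of type \ty E. If we also raise $\phi$ slightly near $y=1$, and take the neighborhood of $y_3$ narrow enough, then $\Lambda<0$ and the type is \ty N.

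\medskip\noindent\textbf{Type \ty{JU}.}
Take the function of Item 2 of Thm.~\ref{th:wild}, which equals $3/4$ on $[-1/4,1/4]$. We modify it only for $y<0$. First lower it, keeping it non-negative, in a narrow neighborhood of $-1/8$, so that $\phi(-1/8)=0$. Then add $t_1\psi_1+t_2\psi_2$, where $\psi_1,\psi_2\geq0$ are fixed non-zero smooth functions with compact support in $(-y_0,-1/4)$ and $(-1,-y_0)$, respectively.

Let $B$ and $\ell$ be the radii of the inner bulge and of the loop on the incoming branches through the junction $\nu=-y_0$. They are found by integrating $dx/du=w/(x\phi(\nu)-u)$ from the junction. The right side and its $x$-derivative remain uniformly bounded where $\phi$ was lowered. So the effect of the lowering on $(B,\ell)$ tends to zero with its width, uniformly for small $t_1,t_2$.

Without the lowering, $\partial(B,\ell)/\partial(t_1,t_2)$ is triangular, since $B$ does not depend on $t_2$. Its diagonal entries are non-zero, since the derivative $-xw/(x\phi-u)^2$ of the right side with respect to $\phi$ has a fixed sign on each branch. By a degree argument, for a narrow enough lowering there are small $t_1,t_2$ that restore the original values of $B$ and $\ell$. The incoming and outgoing inner and loop branches then still match, and they form a backward end of type \ty J.

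At its last junction, continue with the outgoing outer branch, which is unchanged. After its bulge, $\nu>-1/8$ by (5). When the incoming arc crosses $x=4/3$, \eqref{eq:F34} gives $F<-0.32$. The set $\{F\le-0.32\}$ is compact and lies in $\{x>1,\ u>0,\ |\nu|\le1/5\}$. On it $F'\le0$ by \eqref{eq:F}, so the orbit stays there. Since $e_0$ is surrounded by closed orbits, the forward end is of type \ty U.

With the $17$ types of Thm.~\ref{th:eh}, this gives all $25$.
\end{proof}

\begin{obs}
The tori of Thm.~\ref{th:general} also occur, beyond the round ones that \cite{BL} obtains for $\phi\equiv1$. Let $\psi\in C^1([-1,1])$ be positive and even, and choose $t_0,t_1>0$ with $t_0\psi<1<t_1\psi$. By (1) and (8), for a fixed large $R$ the orbit of $\phi=t\psi$ through the bulge $R$ is closed for all $t\in[t_0,t_1]$. By \eqref{eq:period}, its vertical period is positive at $t_0$ and negative at $t_1$. So some multiple of $\psi$ admits an embedded rotational torus.
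\end{obs}

\end{document}
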